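\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CA}{\mathcal A}\newcommand{\CC}{\mathcal C}\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}\newcommand{\CP}{\mathcal P}\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}\newcommand{\CW}{\mathcal W}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\tens}{\otimes}\newcommand{\id}{\mathrm{id}}\newcommand{\eps}{\epsilon}
\newcommand{\one}{\underline 1}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ket}[1]{|#1\rangle}\newcommand{\bra}[1]{\langle#1|}
\newcommand{\val}[1]{\llbracket#1\rrbracket}

\begin{document}
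\title{Completeness of braided ZX calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that the braided ZX calculus of every unitary modular category has a complete set of rewrite rules of bounded size, and that its diagrams express exactly the morphisms invariant under the finite group of soft autoequivalences. For the $SO(3)$ anyons at a root of unity $q$ of order $n$ coprime to $6$, which include Fibonacci anyons, the phase-free diagrams express exactly the morphisms defined over $\Z[q,1/n]$ and finitely many rules are complete. It follows that finitely many local moves relate any two closed 3-manifolds whose $SO(3)$ invariants agree up to normalisation. For the non-semisimple braided Hopf algebra $b_q(sl_2)$, the phase-free calculus has no finite complete set of rules. The main tool is a general theorem which removes sums from a presentation of a braided category. \end{abstract}
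\maketitle

\section{Introduction}

This paper concerns the use of braided Hopf algebras as a language for topological quantum computing. Majid~\cite{Ma} showed that the interacting Hopf algebras and Hadamard gate of ZX calculus~\cite{CD} make sense in a braided category, obtained examples by transmutation, and raised the prospect of a ZX calculus for anyons, mentioning Fibonacci anyons in particular. Two questions decide whether such a calculus can do the job that ZX calculus does for qubits. {\em Universality} asks which morphisms are given by a diagram. {\em Completeness} asks for local rules by which any two diagrams with the same value can be rewritten into each other. Formal sums of diagrams are not allowed in either question. We answer both for every unitary modular category. The calculus is set up in Section~\ref{secpre}.

Section~\ref{seccon} contains the method. Theorem~\ref{thmsum} converts any presentation that uses sums, such as a skein theory, into a complete set of rules without sums, provided the calculus can express a control qubit. One puts a switch on every wire and adds the controlled form of every rule. The process stops after one round because two controls combine into one by an AND gate. The resulting rules are enough to prove equations by cases on a qubit, and addition then exists in the rewriting theory itself.

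The main results are in Sections~\ref{secphase} and~\ref{secfree}. Theorem~\ref{thmphase} says that, for any unitary modular category, the diagrams with phases express all morphisms invariant under soft autoequivalences, and that rules of finitely many shapes are complete. Theorem~\ref{thmfree} treats the $SO(3)$ anyons with no phases other than the ribbon twist. There are then eight generators, they express every morphism over $\Z[q,1/n]$, and a finite set of rules is complete. Phase-free diagrams are 3-dimensional cobordisms, so we obtain a finite set of moves which characterises the Witten-Reshetikhin-Turaev invariant up to normalisation (Corollary~\ref{cormoves}). Semisimplicity cannot be dropped here. By Proposition~\ref{propneg}, no finite set of rules is complete for the example $b_q(sl_2)$ of~\cite{Ma}.

We end the introduction with the earlier work. Completeness of qubit ZX calculus is due to Jeandel, Perdrix and Vilmart and to Ng and Wang~\cite{JPV,NW}. There is now a minimal rule set~\cite{SV} and a version for all finite-dimensional Hilbert spaces~\cite{PSW}. These results concern a symmetric category, and a Fibonacci wire, having irrational dimension, is not a Hilbert space. Ahmadi and Kissinger~\cite{AK} encode anyonic braids as qubit ZX diagrams, and a ribbon ZX calculus for gauge theory appears in~\cite{WSD}. On the topological side, Bobtcheva and Piergallini~\cite{BP} give rules which decide when two phase-free diagrams are diffeomorphic cobordisms, a much finer relation than having the same value. We know of no earlier completeness theorem for braided ZX calculus with a non-symmetric braiding.

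Several ingredients are borrowed. Adding diagrams by controlling them goes back to~\cite{JPVgen,JPVe}, and control as a functor is studied in~\cite{DP,HKL}. In the latter works it is an extra operation on diagrams, whereas we have to derive it from ordinary local rules. Lemma~\ref{lemdepth} is a braided form of a theorem of Kodiyalam and Tupurani~\cite{KT}, and our passage from tangles to ZX diagrams rests on a theorem of Habiro~\cite{Hab}.

\section{Preliminaries on braided ZX calculus}\label{secpre}

Monoidal categories are taken to be strict, with unit object $\one$ and braiding $\Psi$.

\subsection{Calculi and rules}

A {\em calculus} consists of finitely many wire types, a set of nodes with a common bound on the number of legs, and a braided functor $\val{\ }$ defined on the free braided monoidal category $\CF$ on these data. The objects of $\CF$ are words in the wire types and its morphisms are {\em diagrams}. The category $\CF$ is not linear. We call $\val f$ the {\em value} of $f$, and a morphism of the target is {\em expressible} if it is the value of a diagram.

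The {\em elementary} diagrams are the nodes, the single wires, the crossings $\Psi^{\pm1}$ of two wires and the empty diagram. The {\em size} of a diagram is the least number of elementary ones from which it is built by $\circ$ and $\tens$. A {\em rule} is an equation between two diagrams of the same type and value, so rules are sound by definition.

\begin{definition} A set of rules is {\em complete} if any two diagrams of the same type and value are equal in the quotient of $\CF$ by the monoidal congruence that the rules generate. It is {\em bounded} if the sizes of its diagrams are bounded.
\end{definition}

With finitely many nodes, bounded means finite. If the nodes carry phases, it means finitely many shapes of rule, each with a condition on its phases, as for the Euler rule of qubit ZX calculus.

\subsection{The calculus of a modular category}

Let $\CC$ be a semisimple modular category over $\C$ with at least two simple objects; see~\cite{BaKi} for the standard facts below. Write $X_i$ for the simple objects, with $X_0=\one$, and $d_i,\theta_i$ for their dimensions and twists. Let $D^2=\sum d_i^2$. A loop coloured by $\omega=\sum d_iX_i$ around an object $Y$ equals $D^2\pi_Y$, where $\pi_Y$ projects onto the $\one$-isotypic part of $Y$.

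The transmuted Hopf algebra of $\CC$ is
\[ H=\bigoplus_i X_i\tens X_i^*,\]
so a wire is a pair of antiparallel strands, summed over their common colour. Let $e_i:\one\to H$ be the coevaluation of the $i$th summand. The red Frobenius algebra has the matrix product $\mu$, the unit $1=\sum e_i$ and the counit $\int=\sum d_i\,{\rm tr}_i$. Its coproduct $\Delta$ is $d_i^{-1}$ times the insertion of a coevaluation. Let $\Theta_\pm:\one\to H\tens H$ be the two clasps of a pair of arcs, summed over both colours. The Hadamard gate and its inverse are the braided Fourier transforms~\cite{LM}
\[ \CS=(\id\tens{\textstyle\int}\mu)(\Theta_+\tens\id),\qquad \CS^{-1}=D^{-2}(\id\tens{\textstyle\int}\mu)(\Theta_-\tens\id).\]
A {\em phase} is a central unitary element $\alpha=\sum\alpha_ie_i$, where $|\alpha_i|=1$. Multiplication by the phase $\sum\theta_ie_i$ is denoted $\CT$.

\begin{definition}cf\cite{Ma}\label{defZX} The {\em phase-free braided ZX calculus} of $\CC$ has one wire type $H$ and the nodes $\mu,1,\Delta,\int,\CS^{\pm1},\CT^{\pm1}$. The {\em braided ZX calculus} has in addition all phases and all complex scalars as nodes.
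\end{definition}

The green spiders are conjugates of the red ones by $\CS$, up to a crossing, and the antipode is $\CS^{-2}$ \cite[\S3.4, \S4.1]{Ma}, so we need not list them. Let $\eta=e_0$ and let $\eps:H\to\one$ be the projection to the summand $i=0$. The definitions give
\begin{equation}\label{basic} \eps\eta=1,\quad \CS\eta=1,\quad \eps\CS={\textstyle\int},\quad \eps\CS^{-1}=D^{-2}{\textstyle\int},\quad {\textstyle\int}1=D^2.\end{equation}
Hence $\eta,\eps$ and the scalars $D^{\pm2}$ are expressible without phases. We will use
\begin{equation}\label{green} m_H=\CS^{-1}\mu(\CS\tens\CS),\qquad w_H=(\CS\tens\CS)\Delta\CS^{-1},\end{equation}
which are a product with unit $\eta$ and a coproduct with counit $\eps$.

\begin{lemma}\label{lemtangle} (1) $\pi_H$ is expressible without phases.

(2) A morphism between summands of powers of $H$ which is given by a coloured tangle is, up to a monomial in the $d_i^{\pm1}$, a composite of phase-free diagrams and the $e_i$.
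\end{lemma}
\proof A bottom tangle is one with no inputs and no closed components in which each output pair is joined by an arc. Consider the tangles between pairs of antiparallel strands which send bottom tangles to bottom tangles. By \cite[Thm~1]{Hab}, they are generated as a braided category by the product, the unit, the two twisted arcs and the two clasps. Summing over colourings is a braided functor which sends these generators to $\mu,1,\CT^{\pm1}1,\Theta_\pm$. Since $\Theta_+=(\CS\tens\id)\Delta1$ and $\Theta_-=D^2(\CS^{-1}\tens\id)\Delta1$, every such sum is expressible without phases. For (1), take a pair of strands encircled by an arc and close the arc with $\int$.

For (2), bend all legs into outputs using $\int\mu$ and $\Delta1$. Then {\em close up} the tangle as follows. At each output pair, of colour $i$ say, join the two strands by a cap, place a trivial output arc of colour $i$ next to it, and encircle the cap and the arc by an $\omega$-loop. The loop reconnects the strands, so the value is only multiplied by $D^2/d_i$. Now pull each closed component to the boundary and cut it open. This gives a bottom tangle. We select its colours by multiplying by the $e_i$, and close the cut components again by $\int$. \endproof

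Let $W=\Hom(\one,H)$, with basis $\{e_i\}$. The image of $\pi_H$ is $W\tens\one$, on which the braiding is the usual flip. We call a tensor on $W$ expressible if it is the value of a diagram with $\pi_H$ on every leg. The pairing $\int\mu$ and copairing $\Delta1$ induce on $W$ those for which
\[ b_i=e_i/d_i\]
is an orthonormal basis. Thus expressible tensors on $W$ are closed under arbitrary contractions and transposes in this basis.

\section{Removing sums from a presentation}\label{seccon}

\subsection{Controlled diagrams}

In this section, the target of a calculus is an $R$-linear braided category for a commutative ring $R$. If $Q=\one\oplus\one$, with inclusions $\ket0,\ket1$ and projections $\bra0,\bra1$, then the {\em components} of $F:Q\tens Y\to Y'$ at $0$ and $1$ are $F(\ket0\tens\id)$ and $F(\ket1\tens\id)$.

\begin{definition}\label{defcon} A calculus is {\em controlled over $R$} if the following hold.

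(1) The expressible morphisms $Y\to Y'$ form an $R$-submodule $\CA(Y,Y')$.

(2) Some wire type $Q$ has value $\one\oplus\one$, and $\ket0,\ket1,\bra0,\bra1$ are expressible.

(3) Each wire type $X$ has expressible $\eta_X:\one\to X$ and $\eps_X:X\to\one$ with $\eps_X\eta_X=1$, where $\eta_Q=\ket0$ and $\eps_Q=\bra0+\bra1$. We extend these to words by $\tens$.

(4) For each node $g:Y\to Y'$ there is a diagram $g^x$ whose value has components $\eta_{Y'}\eps_Y$ at $0$ and $g$ at $1$, and these diagrams have bounded size.
\end{definition}

By (1) and (2), a morphism with expressible components is expressible. We fix diagrams for $\ket0,\ket1,\eta_X,\eps_X$, the state $\ket+=\ket0+\ket1$, the copy map $\delta:Q\to Q\tens Q$, the Boolean maps $\neg,\wedge$, and two scalars $z,\nu$ of values $0,-1$. For each wire type $X$ we also fix diagrams $s_X,u_X,v_X$ with the following components.
\begin{equation}\label{table}\begin{array}{c|ccc} & s_X & u_X & v_X\\ \hline
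0& \eta_X\eps_X& \eps_X\tens\id_X&\eta_X\tens\id_X\\
1&\id_X&\id_X\tens\eps_X&\id_X\tens\eta_X\end{array}\end{equation}
Here $s_X$ is the {\em switch} on a wire. Our first rules are:

\begin{itemize}
\item[(R1)] $(Q,\delta,\eps_Q)$ is a coalgebra with $\Psi\delta=\delta$; the double braiding of $Q$ with each wire type is the identity; $\ket0,\ket1,\neg,\wedge$ are coalgebra maps; and $\eps_X\eta_X=1$.
\end{itemize}

Let $\CP$ be a quotient of $\CF$ in which (R1) holds. As for Lambek's polynomial categories~\cite{Lam}, there is a braided category $\CP[x]$ whose morphisms $Y\to Y'$ are the morphisms $Q\tens Y\to Y'$ of $\CP$. To compose or tensor two of them, one copies the control wire $Q$ by $\delta$ and feeds a copy to each. Morphisms of $\CP$ are viewed in $\CP[x]$ by deleting the control with $\eps_Q$, and $x:\one\to Q$ denotes the morphism of $\CP[x]$ given by $\id_Q$. Precomposing the control with a coalgebra map preserves $\circ$ and $\tens$. We may therefore substitute $0$, $1$, $\neg x$ or $x\wedge y$ for $x$, the last of these landing in $\CP[x][y]$.

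For a diagram $f$, define $f^x$ in $\CP[x]$ by replacing each node $g$ by $g^x$, each wire by its switch and each crossing $\Psi^{\pm1}$ by $\Psi^{\pm1}(s\tens s)$. We write $f^0,f^1,f^{\neg x},f^{x\wedge y}$ for its substitutions. Extend $s,u,v$ to words in $\CP[x]$ by $s_{YY'}=s_Y\tens s_{Y'}$ and
\begin{equation}\label{uv} u_{YY'}=(u_Y\tens u_{Y'})(\id\tens\Psi_{Y',Y}\tens\id),\quad v_{YY'}=(\id\tens\Psi_{Y',Y}^{-1}\tens\id)(v_Y\tens v_{Y'}),\end{equation}
all three being the identity on the empty word. For $f,h:Y\to Y'$ put
\[ [f,h]=u_{Y'}(f^x\tens h^{\neg x})v_Y,\qquad f\boxplus h=[f,h](\ket+\tens\id).\]
The first composite is taken in $\CP[x]$ and the second in $\CP$. The value of $[f,h]$ has components $f$ at $1$ and $h$ at $0$, so $f\boxplus h$ has value $\val f+\val h$.

Once we fix a shortest expression for each diagram, all of these formulae are abbreviations for particular diagrams in $\CF$. We can thus state the remaining rules.

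\begin{itemize}
\item[(R2)] $s_Xs_X=s_X$, and $s_{Y'}g^xs_Y=g^x$ for each node $g:Y\to Y'$.
\item[(R3)] $g^0=\eta\eps$ and $g^1=g$ for each node $g$, and $s_X,u_X,v_X$ have the components (\ref{table}).
\item[(R4)] $\delta^x=(s_Q\tens s_Q)\delta$, and $(g^y)^x=g^{x\wedge y}$ for each elementary diagram $g$.
\item[(R5)] $u_Xv_X=\id$ and $v_Xu_X=\id_X^x\tens\id_X^{\neg x}$.
\item[(R6)] $[g,g]=g$ for each node or crossing $g$, and $[\ket1,\ket0]=x$.
\item[(R7)] $\ket1\boxplus z\ket0=\ket1$, \ $z\ket1\boxplus\ket0=\ket0$ \ and \ $\id_{\one}\boxplus\nu=z$.
\end{itemize}

In (R4), $g^y$ is regarded as a diagram $Q\tens Y\to Y'$ and controlled a second time. Each rule is seen to be sound by taking components.

\subsection{The completeness theorem}

Let $\Z\CF$ be the linearisation of $\CF$. A {\em presentation with sums} is a set $\CL$ of equations between nonempty finite sums of diagrams which generates the kernel of $\Z\CF\to\CA$ as a tensor ideal. It is bounded if the numbers and sizes of the terms are bounded. Given $\CL$, we add:

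\begin{itemize}
\item[(R8)] the equations of $\CL$, with $+$ replaced by $\boxplus$;
\item[(R9)] $f^x=h^x$ for each rule $f=h$ in (R1)--(R8).
\end{itemize}

\begin{theorem}\label{thmsum} For a controlled calculus with a presentation with sums $\CL$, the rules {\rm (R1)--(R9)} are complete. They are bounded if $\CL$ is.
\end{theorem}
\proof Boundedness is clear, since the sizes of $f^x$ and $[f,h]$ are bounded in terms of those of $f$ and $h$. Let $\CP_0$ be the quotient of $\CF$ by (R1)--(R8), and let $\CP$ be the quotient by all the rules.

(i) {\em Control is well defined on $\CP$.} By (R2) and the freeness of $\CF$, the map $f\mapsto f^x$ is a braided functor from $\CF$ to the idempotent completion of $\CP[x]$, sending $Y$ to $(Y,s_Y)$. The same holds with $\CP_0$ in place of $\CP$. By (R9), the functor with values in $\CP[x]$ factors through $\CP_0$. We must show that it also respects (R9).

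A morphism of $\CP_0[y]$ is a morphism $F:Q\tens Y\to Y'$ of $\CP_0$, so $F^x$ is a morphism of $\CP[x][y]$. We claim that $F\mapsto F^x$ preserves the composition and tensor product of these polynomial categories. The composite of $F$ and $F'$ is $F(\id_Q\tens F')(\delta\tens\id)$. By (R4), its image is
\[ F^x(s_Q\tens F'^x)\big((s_Q\tens s_Q)\delta\tens s\big)=F^x(\id_Q\tens F'^x)(\delta\tens\id),\]
because $F^x$ and $F'^x$ absorb the switches on their inputs. The right side is the composite in $\CP[x][y]$. The same calculation applies to tensor products, where the switches also pass through a crossing by naturality.

Hence $f\mapsto(f^y)^x$ and $f\mapsto f^{x\wedge y}$ both preserve $\circ$ and $\tens$. They agree on elementary diagrams by (R4), so they agree on all diagrams. If $f=h$ is one of (R1)--(R8), then (R9) now gives
\[ (f^y)^x=f^{x\wedge y}=h^{x\wedge y}=(h^y)^x,\]
as required. Thus $f^x$, $[f,h]$ and $f\boxplus h$ depend only on the classes of $f,h$ in $\CP$.

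(ii) {\em A morphism $Q\tens Y\to Y'$ of $\CP$ is determined by its components.} By naturality of $\Psi$, (R3) extends to all diagrams and words, and (R5) extends to all words. The first of these shows that $[f,h]$ has components $f$ at $1$ and $h$ at $0$ in $\CP$. The second, with (\ref{uv}), shows that in $\CP[x]$
\begin{equation}\label{functor} [f,h][f',h']=[ff',hh'],\quad [f,h]\tens[f',h']=[f\tens f',h\tens h'],\quad [\id,\id]=\id.\end{equation}
By (R6), it follows that $[f,f]=f$ for every $f$. Now let $F:Q\tens Y\to Y'$ have components $F_0,F_1$. Read as a morphism $Y\to Y'$ of $\CP[x]$, it is the composite
\[ F(x\tens\id)=[F,F]\big([\ket1,\ket0]\tens[\id,\id]\big)=[F_1,F_0].\]

(iii) {\em The operation $\boxplus$ makes $\CP$ preadditive.} By (\ref{functor}) and $[f,f]=f$, composition and tensor product distribute over $\boxplus$ on both sides. In particular, the morphism $[f,h]\boxplus[f',h']:Q\tens Y\to Y'$ has components $f\boxplus f'$ and $h\boxplus h'$. By (ii) it equals $[f\boxplus f',h\boxplus h']$, and composing with $\ket+$ gives
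\begin{equation}\label{medial} (f\boxplus h)\boxplus(f'\boxplus h')=(f\boxplus f')\boxplus(h\boxplus h').\end{equation}
Composing $[f,h]$ with the first two rules of (R7) gives $f\boxplus zh=f$ and $zf\boxplus h=h$. Therefore $zf=zf\boxplus zh=zh$. So $0:=zf$ is independent of $f$, is a two-sided unit for $\boxplus$, and is absorbing for $\circ$ and $\tens$. Putting $f=h'=0$ in (\ref{medial}) gives commutativity, and putting $f'=0$ gives associativity. The last rule of (R7) gives $f\boxplus\nu f=0$.

(iv) By (iii), the quotient $\CF\to\CP$ extends to an additive monoidal functor $\Z\CF\to\CP$. This respects $\CL$ by (R8), so it factors through $\CA$. Hence the class of a diagram in $\CP$ depends only on its value. \endproof

We next need a supply of presentations with sums. For the rest of the section we assume one of two cases. Either $R=\C$ and every scalar is a node, or $R$ is a finitely generated ring and there are finitely many nodes. We say that $\CA$ has {\em finite depth} if there is a word $K$ such that $\CA(K,K)$ is a finitely generated $R$-module and, for each wire type $X$,
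\begin{equation}\label{depth} \id_{K\tens X}=\sum_j a_jc_j,\qquad c_j\in\CA(K\tens X,K),\quad a_j\in\CA(K,K\tens X).\end{equation}
For $X=Q$ this is automatic.

\begin{lemma}cf\cite{KT}\label{lemdepth} A controlled calculus of finite depth has a bounded presentation with sums.
\end{lemma}
\proof First impose relations which make the quotient of $\Z\CF$ linear over $R$. For $R=\C$ these are the addition, multiplication and unit relations for scalar nodes. Otherwise, choose closed diagrams for generators of $R$ and impose a finite presentation of the ring. Next choose diagrams for the $a_j,c_j$, and impose (\ref{depth}) and $\eps_X\eta_X=1$.

Choose diagrams $t_1,\dots,t_r$ whose values generate $\CA(K,K)$, and let $V$ be their $R$-span in the quotient. As $R$ is Noetherian, finitely many relations make $V\to\CA(K,K)$ injective and ensure that $\id\in V$ and $VV\subset V$. For a word $Y$, iterating (\ref{depth}) gives $c_J:K\tens Y\to K$ and $a_J:K\to K\tens Y$ with $\sum_Ja_Jc_J=\id$, where
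\[ c_{JJ'}=c_{J'}(c_J\tens\id),\qquad a_{JJ'}=(a_J\tens\id)a_{J'}.\]
Call $f$ {\em good} if $c_J(t\tens f)a_I\in V$ for all $t\in V$ and all $I,J$. Impose the relations which say that the elementary diagrams are good. These form a bounded set. Tensor products and composites of good morphisms are good, because
\begin{align*} c_{JJ'}(t\tens f\tens f')a_{II'}&=c_{J'}\big(c_J(t\tens f)a_I\tens f'\big)a_{I'},\\
c_J(t\tens ff')a_I&=\sum_L c_J(t\tens f)a_L\; c_L(\id\tens f')a_I.\end{align*}
So every linear combination $f$ of diagrams is good. If $f$ has value $0$, then each $c_J(\id\tens f)a_I$ is an element of $V$ of value $0$, and hence vanishes. Thus $\id_K\tens f=0$, and composing with $\eta_K$ and $\eps_K$ gives $f=0$. \endproof

\subsection{Finding the control inside ZX calculus}

The calculi of Definition~\ref{defZX} have no wire $Q$. Suppose that we have morphisms $\iota:Q\to H$ and $\rho:H\to Q$ of $\CC$ with $\rho\iota=\id$ and $\iota\ket0=\eta$, and that $\iota\rho$ is expressible. The {\em extended calculus} is obtained by adding the wire type $Q$ and the nodes $\iota,\rho$.

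\begin{proposition}\label{propbit} Let $D^{\pm2}\in R\subseteq\C$. Suppose that the extended calculus expresses

(a) every matrix over $R$ between powers of $Q$, with size bounded in terms of the number of legs if $R=\C$;

(b) the morphism $\jmath:Q\to H$ with $\jmath\ket0=\eta$ and $\jmath\ket1=1$.

\noindent Then the morphisms expressible in the original calculus are closed under $R$-linear combinations. If they have finite depth, the original calculus has a bounded complete set of rules.
\end{proposition}
\proof Multiplication by $e_0$ is $\eta\eps$, so $s_H=\mu(\jmath\tens\id)$ is a switch on $H$. A switch on $Q$ exists by (a), as do controlled scalars. For every other node $g$, the number $\gamma=\eps g\eta$ is a unit of $R$. Indeed, it is $D^{-2}$ for $\CS^{-1}$, it is $\alpha_0$ for a phase, and it is $1$ in the remaining cases. Putting switches with a common control on all legs of $g$ gives components $\gamma\eta\eps$ and $g$. Applying $\gamma^{-1}\bra0+\bra1$ to one more copy of the control gives a diagram $g^x$ of bounded size.

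We now have $f^x$ for every diagram $f$. Take $m_H,w_H$ from (\ref{green}), let $m_Q$ be OR and $w_Q=\delta$, and extend these to words as in (\ref{uv}). Then $m_{Y'}(f^x\tens h^{\neg x})w_Y$ has components $f$ at $1$ and $h$ at $0$. Feeding it $r\ket1+r'\ket0$ expresses $rf+r'h$. Thus the extended calculus is controlled over $R$.

Replacing $Q$ by $H$, with a diagram for $\iota\rho$ on each such wire and in place of each new node, translates extended diagrams into original ones. This preserves values between powers of $H$, which gives the first claim. In the case of finite depth, Lemma~\ref{lemdepth} and Theorem~\ref{thmsum} give bounded complete rules for the extended calculus. Impose their translations and $(\iota\rho)^2=\iota\rho$ on the original one, with quotient $\CP$. Translation is then a braided functor to the idempotent completion of $\CP$. It respects the extended rules and fixes the original diagrams. So original diagrams of equal value are equal in $\CP$. \endproof

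\section{Universality and completeness with phases}\label{secphase}

Let $\CC$ be a unitary modular category. A braided autoequivalence $F$ is {\em soft} if $F(X_i)\cong X_i$ for all $i$. The isomorphism classes of these form a group $G$, which is finite by Ocneanu rigidity \cite[Thm~2.31]{ENO} and can be nontrivial~\cite{Dav}. Isomorphisms $F(X_i)\cong X_i$ and their inverse transposes give an isomorphism $F(H)\cong H$ which is independent of the choices. So $G$ acts on each $\Hom(H^{\tens k},H^{\tens l})$, compatibly with $\circ$ and $\tens$. For $k=0$ this is its action on the state space of a surface of genus $l$, studied in~\cite{KB}.

\begin{lemma}\label{lemW} In the braided ZX calculus, every linear map $W\to W$ is expressible.
\end{lemma}
\proof Give $W$ the inner product in which the $e_i$ are orthogonal of squared length $p_i=d_i^2/D^2$. Multiplication by phases gives the diagonal torus $T$ of $U(W)$. Let $P$ be the orthogonal projection onto $1$, so $P_{ij}=p_j$, and let $c=\sqrt{-1}-1$. By (\ref{basic}), conjugating multiplication by the phase $1+ce_0$ by $\CS$ gives the unitary $B=\id+cP$. For a diagonal matrix $t$ and $i\ne j$,
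\[ (BtB^{-1})_{ij}=p_j\big(ct_j+\bar ct_i+2\textstyle\sum_kp_kt_k\big).\]
This is not identically zero, as the coefficient of $t_j$ is not real.

The tori $T$ and $BTB^{-1}$ generate a connected Lie subgroup of $U(W)$. Its complexified Lie algebra contains the diagonal matrices, so it is their sum with a set of root spaces, and every root space occurs by the above formula. Thus all of $U(W)$ is expressible. With scalars we get every vector of $W$, and multiplication by these gives every diagonal matrix. The singular value decomposition gives the rest. \endproof

\begin{theorem}\label{thmphase} Let $\CC$ be a unitary modular category.

(1) A morphism $H^{\tens k}\to H^{\tens l}$ is the value of a single braided ZX diagram if and only if it is $G$-invariant.

(2) The braided ZX calculus of $\CC$ has a bounded complete set of rules.
\end{theorem}
\proof Let $Q$ be the span of $e_0,e_1$ in $W$, with $\iota,\rho$ the inclusion and coordinate projection. By Lemma~\ref{lemW}, we can express $\iota\rho$, the map $\jmath$ and the usual Hadamard matrix on $Q$. The red spiders and phases restrict to qubit spiders with phases, up to fixed diagonal matrices. So (a) of Proposition~\ref{propbit} follows from the universality of qubit ZX calculus with scalars~\cite{CD}, and expressible morphisms are closed under linear combinations. Every node is a linear combination of coloured tangles. By Lemma~\ref{lemtangle}, the expressible morphisms are therefore exactly the linear combinations of coloured tangles.

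An autoequivalence preserves the spherical structure, since this is the unique one with positive dimensions \cite[Prop.~8.23]{ENO}. Hence $G$ fixes all tangles. For the converse we use the Tannakian argument behind modularisation, cf~\cite{Mug}. Let $\CW$ have words in the $X_i,X_i^*$ as objects and all morphisms of $\CC$ between them. Let $\CW_0\subset\CW$ be the linear span of the tangles. It is closed under adjoints, and contains each $\pi_Y$ because this is an $\omega$-loop.

In the completion of $\CW_0$ under sums and subobjects, take the objects which become multiples of $\one$ in $\CC$. They form a rigid symmetric $C^*$-tensor category with a unitary symmetric fibre functor $\Hom_\CC(\one,\ )$. By Tannaka-Krein duality, this is the representation category of a compact group $G'$. Applied to the objects $(Y,\pi_Y)$, this says that $G'$ acts on each $\Hom_\CC(\one,Y)$ with invariants $\CW_0(\one,Y)$, and that the action commutes with tangles and with the tensor product of states.

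By bending legs, $G'$ acts on all morphisms of $\CW$, with invariants $\CW_0$. The action preserves $\circ$ and $\tens$, since both become a tensor product of states followed by a tangle. Each element of $G'$ is thus a braided automorphism of $\CW$ fixing the objects and duality maps, and so defines a soft autoequivalence of $\CC$. A $G$-invariant morphism between powers of $H$ is therefore $G'$-invariant, so it is a combination of tangles. This proves (1).

For (2), it remains to check finite depth. The finite group $G$ acts on the fusion category generated by $H$, and the equivariantisation is semisimple with finitely many simple objects. By (1), the expressible morphisms form its full subcategory on the powers of $H$. As $\one$ is a summand of $H$ there, the set of simple summands of $H^{\tens k}$ increases with $k$ and so stabilises. For large $k$, the word $K=H^{\tens k}$ then satisfies (\ref{depth}). \endproof

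\section{Phase-free calculus for quantum $sl_2$}\label{secfree}

\subsection{Fibonacci and $SO(3)$ anyons}

Let $n>1$ be coprime to $6$, let $q$ be a primitive $n$th root of unity, and put
\[ [i]=\frac{q^i-q^{-i}}{q-q^{-1}},\qquad R=\Z[q,1/n].\]
Let $\CC_n$ be the $SO(3)$ modular category associated to $u_q(sl_2)$. We realise it as the even part of the Kauffman bracket category at $A=-q^{(n+1)/2}$, modulo negligible morphisms~\cite{BHMV,KL}. It is convenient to label the simple objects by $i=1,3,\dots,n-2$, where $X_i$ is the Jones-Wenzl idempotent on $i-1$ strands. The unit object now has label $1$. The Hopf link has value $[ij]$, and
\[ d_i=[i],\qquad\theta_i=q^{(i^2-1)/2},\qquad D^2=-n/(q-q^{-1})^2.\]
The nonzero $[i]$ and $D^2$ are units of $R$. Also $R=\Z[q,D^{-2}]$, since $(q-q^{-1})^4$ divides $n$ in $\Z[q]$. A morphism between powers of $H$ is {\em defined over $R$} if it is an $R$-linear combination of Kauffman bracket diagrams between the summands.

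\begin{theorem}\label{thmfree} The phase-free braided ZX calculus of $\CC_n$ expresses exactly the morphisms defined over $\Z[q,1/n]$, and it has a finite complete set of rules.
\end{theorem}
\proof We verify the hypotheses of Proposition~\ref{propbit} by calculating in $W$.

(i) {\em Galois permutations}, cf~\cite{CG}. Extend the basis $b_i$ to $i\in\Z_n$ by $b_{-i}=-b_i$. Then
\[ \CS b_i=\frac1{q-q^{-1}}\sum_{j\in\Z_n}q^{ij}b_j,\qquad \CT b_i=q^{(i^2-1)/2}b_i,\]
with exponents read in $\Z_n$, and $\mu(b_i\tens b_i)=b_i/[i]$ for $i\ne0$. For $a\in\Z_n^\times$, let $\sigma_ab_i=b_{ai}$ and $\gamma_a=\sum_jq^{aj^2/2}$. Completing the square gives, on $W$ and up to a power of $q$,
\[ \CS^{-1}\CT^{1/a}\CS\CT^a\CS\CT^{1/a}=\frac{\gamma_a}{q-q^{-1}}\,\sigma_{-1/a}.\]
Multiply by the inverse of the word for $a=-1$. Since $\gamma_a/\gamma_{-1}=\pm1$, every $\sigma_a$ is expressible up to a root of unity.

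Such a factor can be removed as follows. Suppose that $\zeta f$ is expressible, where $\zeta$ is a root of unity, and that some contraction of $f$ with expressible tensors equals $1$. Then $\zeta$ is expressible, hence so is its power $\zeta^{-1}$, and hence so is $f$.

(ii) {\em A qubit.} By the Verlinde formula, $m_H$ restricts to the fusion product $*$ on the basis $b_i$ with $i$ odd. Since $[2j]^2/[j]^2=1+[3j]/[j]$, we have $b_2*b_2=b_1+b_3$. Here $b_1=\eta$ and $b_a=\sigma_ab_1$. So $b_1+b_3$ is expressible, the root of unity being removed by contraction with $b_1$. So is $b_3$, by contraction with $b_1+b_3$. We take $Q$ to be the span of $\ket0=b_1$ and $\ket1=b_3$.

Let $M_a$ be red multiplication by $b_a+b_{3a}$, for $a\in\Z_n^\times$. As $[a]=\int b_a$, the operator
\[ E_a=[a]\,\sigma_a^{-1}M_a\sigma_a\]
is expressible up to a root of unity. It is ${\rm diag}(1,[a]/[3a])$ on $Q$ and kills the other basis vectors, so it is expressible exactly. Since $3$ is a unit mod $n$, the product $\prod_aE_a$ is the projection $\iota\rho$ onto $Q$. Omitting the factor $a=1$ gives ${\rm diag}(1,[3])$, which corrects $\mu$ to the usual qubit spider. By bending legs, all qubit copy spiders are expressible.

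(iii) {\em All qubit matrices.} Restrict the fusion tensor to $Q$. As $X_3\tens X_3$ contains $\one$ and $X_3$ once each, this gives the tensor $N(x,y,w)$ which is $0$ if exactly one argument is $1$, and is $1$ otherwise. Using a spider and the state $\ket1$, we obtain
\[ U=\big(N(x,y,y)\big)_{x,y}=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad O=\big(N(1,x,y)\big)_{x,y}=\begin{pmatrix}0&1\\1&1\end{pmatrix}.\]
Powers of $\CT$ give all ${\rm diag}(1,q^k)$, since $\theta_3=q^4$. Conjugate $U$ by these and multiply. Every element of $\Z[q]$ is a sum of powers of $q$, because $-1=q+\dots+q^{n-1}$, so we get $\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$ for every $r\in\Z[q]$. In particular, we get $\neg=OU^{-1}$ and the states $\ket0+r\ket1$.

Copy the latter state $k$ times and apply the transpose of $U$ to each copy. The result is the tensor $1+rx_1\cdots x_k$. With $\neg$, we get every tensor which has one arbitrary entry in $\Z[q]$ and all others $1$. Spiders form entrywise products, so we get all tensors over $\Z[q]$, as in the normal form of~\cite{BK}. The scalar $D^{-2}$ then gives all tensors over $R$. This is (a).

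(iv) {\em Conclusion.} For $2k+1\le n-2$, the power $b_3^{*k}$ is $b_{2k+1}$ plus an integer combination of earlier basis vectors. Hence the iterated fusion product $Q^{\tens(n-3)/2}\to W$ maps the tensors over $R$ onto $\bigoplus_i Rb_i$. By (iii), $\jmath$ and the $e_i$ are expressible. So Proposition~\ref{propbit} applies and we may take $R$-linear combinations.

The nodes are defined over $R$. Conversely, close up any Kauffman bracket diagram as in the proof of Lemma~\ref{lemtangle}. After expanding its Jones-Wenzl idempotents, the closed part is an $R$-linear combination of links of single strands. A closed single strand may be recoloured by $X_{n-2}$. Indeed, the two colours differ by the idempotent on $n-2$ strands, which is invertible and transparent with dimension and twist $1$. We now have an $R$-linear combination of coloured tangles, which is expressible by Lemma~\ref{lemtangle}.

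Finally, (\ref{depth}) holds with $K=H$. If $i$ is the odd one of $(n\pm1)/2$, then $X_i\tens X_i$ contains every simple object. The standard decompositions of tensor products are defined over $R$, as their coefficients are ratios of nonzero quantum factorials~\cite{KL}. Also $\CA(H,H)$ is spanned by finitely many planar diagrams. Proposition~\ref{propbit} gives a bounded complete set of rules, and this is finite as there are finitely many nodes. \endproof

\begin{example}\rm For Fibonacci anyons, take $n=5$ and $q=e^{4\pi\imath/5}$, so that $[3]=\varphi$ is the golden ratio. Then $W=Q$ and, on this space,
\[ \CS=\begin{pmatrix}1&\varphi\\ \varphi&-1\end{pmatrix},\qquad \CT=\begin{pmatrix}1&0\\0&q^4\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\]
Here $H=\one\oplus\one\oplus X_3$, so a wire carries either a qubit or one anyon. Every operation over $\Z[q,1/5]$ on such wires, for instance a braid of anyons controlled by a qubit, is a single phase-free diagram. This is the braided counterpart of the description of Clifford+T diagrams as the matrices over $\Z[e^{\pi\imath/4},1/2]$ in~\cite{JPV}.
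\end{example}

\subsection{Local moves on 3-manifolds}

We recall the topological meaning of phase-free diagrams~\cite{Ker,BP,BD}. Connected cobordisms between surfaces with one boundary circle form a braided category. The punctured torus is a factorisable ribbon Hopf algebra with integrals in this category, so each phase-free diagram $f$ has an underlying cobordism $|f|$. Every cobordism arises in this way. Indeed, after bending legs it is obtained by surgery on a link in a handlebody, bottom tangles are diagrams by~\cite{Hab}, and $\int$ performs the surgery. For a closed diagram we regard $|f|$ as a closed 3-manifold, and $\tens$ becomes connected sum.

Put $c_\pm=\int\CT^{\pm1}1$. Then $D^2=c_+c_-$, and $\kappa=c_+/D$ is a root of unity. After $\int$ is rescaled by $D^{-1}$, the value of $f$ is the Kerler-Lyubashenko functor applied to $|f|$ with some framing \cite[Thm~1.2]{BD}. In particular, for a closed diagram,
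\begin{equation}\label{closed} \val f=D^{a(f)}\kappa^{b}\,\tau(|f|),\end{equation}
where $b\in\Z$, the integer $a(f)$ is a sum of contributions from the nodes, and $\tau$ is the $SO(3)$ Witten-Reshetikhin-Turaev invariant with $\tau(S^3)=1$.

Let $\Gamma\subset\C^\times$ be generated by the two normalisation constants $D$ and $\kappa$. A {\em local move} is a pair $N,N'$ of compact oriented 3-manifolds with identified boundaries. It is applied by replacing an embedded copy of one by the other.

\begin{corollary}\label{cormoves} For $n>1$ coprime to $6$, there is a finite set of local moves such that two closed connected oriented 3-manifolds $M,M'$ are related by a sequence of them if and only if $\tau(M)\in\Gamma\tau(M')$.
\end{corollary}
\proof The group $\Gamma\cap\Q(q)$ is finitely generated, and it lies in $R^\times$ because $R$ is integrally closed. By Theorem~\ref{thmfree}, there are closed diagrams $g_1,\dots,g_r$ whose values generate it as a monoid. Take as moves the pairs $|f|,|h|$ for the finitely many rules $f=h$, together with connected sum with each $|g_i|$. By (\ref{closed}), these change $\tau$ only by factors in $\Gamma$.

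Conversely, let $M=|f|$ and $M'=|f'|$ with $\tau(M)\in\Gamma\tau(M')$. Then $\val f=\val{f'\tens g}$ for some tensor product $g$ of the $g_i$, taken to be empty if both invariants vanish. A derivation of $f=f'\tens g$ from the rules is a sequence of moves from $M$ to $M'\#|g|$, and we then remove the summand $|g|$. \endproof

\subsection{The non-semisimple case}

Now let $n>1$ be any odd integer. The same eight nodes are defined for the transmutation $b_q(sl_2)$ in the category of all finite-dimensional $u_q(sl_2)$-modules \cite[\S4.1]{Ma}. Formula (\ref{closed}) holds with the constants $c_\pm$ of this theory and with the Hennings invariant $\psi$ in place of $\tau$. Chen, Kuppum and Srinivasan \cite[Thm~1.1]{CKS} proved that
\begin{equation}\label{cks} \psi(M)={\rm h}(M)\,\tau(M),\end{equation}
where ${\rm h}(M)$ is the order of $H_1(M;\Z)$ if this is finite and is $0$ otherwise. Their calculation of $c_\pm$ also shows that $\kappa$ is again a root of unity.

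\begin{proposition}\label{propneg} The phase-free braided ZX calculus of $b_q(sl_2)$ has no finite complete set of rules.
\end{proposition}
\proof Consider a rule which can be applied inside some closed diagram of nonzero value. Let $N,N'$ be the manifolds underlying its two sides, $\Sigma$ their common connected boundary and $C$ the complement. By (\ref{cks}), $N\cup C$ and $N'\cup C$ are rational homology spheres with $\tau\ne0$. Let $L_N,L_{N'},L_C\subset H_1(\Sigma;\Q)$ be the kernels of the maps induced by the three inclusions. They are Lagrangian, and $L_C$ is complementary to each of the other two. We claim that $L_N=L_{N'}$.

Take a simple closed curve on $\Sigma$ with class $a\in L_N$, and let $C_k$ be $C$ reglued by the $nk$th power of its Dehn twist. This is again given by a diagram. By (\ref{closed}) and soundness of the rule, $|\psi(N\cup C_k)|$ is a constant multiple of $|\psi(N'\cup C_k)|$. The regluing does not change $|\tau|$, since $\theta_i^n=1$. So ${\rm h}(N\cup C_k)$ and ${\rm h}(N'\cup C_k)$ are proportional as functions of $k$.

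Write $a=a'+a''$ in $L_{N'}\oplus L_C$. The twist changes the projection of $L_C$ along $L_{N'}$ by a map of rank one. Taking determinants gives
\[ {\rm h}(N'\cup C_k)={\rm h}(N'\cup C)\,|1\pm nk\,a'\cdot a''|.\]
The same formula for $N$ shows that ${\rm h}(N\cup C_k)$ is constant, since $a\in L_N$. Hence $a'\cdot a''=0$ for all primitive $a\in L_N$, and so for all $a\in L_N$. The form $(a,b)\mapsto a'\cdot b''$ is symmetric on the Lagrangian $L_N$, so it vanishes. As $a'$ ranges over all of $L_{N'}$, we get $b''=0$ for all $b\in L_N$. This proves the claim.

For all but finitely many primes $p$, the groups $H_1(N;\Z_{(p)})$ and $H_1(N';\Z_{(p)})$ are torsion-free quotients of $H_1(\Sigma;\Z_{(p)})$, and by the claim they are the same quotient. By Mayer-Vietoris, every application of the rule then preserves $H_1(\ ;\Z_{(p)})$. Given finitely many rules, choose a prime $p\equiv1$ mod $n$ for which this holds for each of them that can be applied in a closed diagram of nonzero value.

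The diagram $\lambda_k=\int\CT^k1$ is a lens space with $H_1=\Z_k$. For positive $k\equiv1$ mod $n$ it has $\tau=1$, so $\val{\lambda_k}=kc_+$ by (\ref{cks}). Thus $\lambda_{p^2}\tens\lambda_1$ and $\lambda_p\tens\lambda_p$ have the same nonzero value. Their homology groups are $\Z_{p^2}$ and $\Z_p\oplus\Z_p$, so the rules cannot rewrite one into the other. \endproof

\section{Concluding remarks}

The rules (R1)--(R9) are written in terms of abbreviations, and they become large when these are expanded into spiders and Hadamard gates. We have not tried to shorten them. A short list for Fibonacci anyons, comparable with~\cite{SV} for qubits, would be needed for practical use. Theorem~\ref{thmfree} reduces the completeness of any proposed list to the derivation of finitely many equations.

Our phase-free result covers $\CC_n$ for $n$ coprime to $6$. It remains open which other modular categories have a finite complete phase-free calculus. Proposition~\ref{propbit} gives a sufficient condition whose control qubit can be sought in the state space of the torus, while Proposition~\ref{propneg} shows that finiteness can fail without semisimplicity. We have also left open whether the calculus of $b_q(sl_2)$ has a bounded complete set of rules once central elements are admitted as phases.

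\end{document}
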